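\documentclass[12pt]{amsart}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Res}{\mathrm{Res}}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Large deviations for simultaneous zeros]{Large deviations for the number of zeros of a random system of $p$-adic or complex polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how unlikely it is that $d$ random polynomials in $d$ variables have an atypical number of common zeros. Over the $p$-adic integers, the probability of at least $k$ zeros is $p^{-\Theta(k^{1+1/d})}$, uniformly up to the B\'ezout bound. For $d=2$ it is
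\[
p^{-k^{3/2}/(3(p-1))+O(k\log k)}.
\]
For complex Gaussian coefficients we find the corresponding constant in every dimension. We also show that the common zeros of $d$ Gaussian sections of the $n$-th power of a positive, globally generated line bundle fail to equidistribute with probability at most $e^{-cn^{d+1}}$, and that this speed is exact for the hole probability. This answers, for such bundles, a question of Shiffman, Zelditch and Zrebiec.
\end{abstract}

\maketitle

\section{Introduction}

Evans \cite{Ev} began the study of zeros of random $p$-adic systems by computing their expected number, and Kulkarni and Lerario \cite{KL} placed his formula in a general integral geometry. Much more is known for one polynomial in one variable. Buhler, Goldstein, Moews and Rosenberg \cite{BGMR} found the probability of splitting completely, and Bhargava, Cremona, Fisher and Gajovi\'c \cite{BCFG} found the whole distribution of the number of roots. Caruso \cite{Ca} obtained the correlation functions, and Shen \cite{Sh} proved universality. We know of no earlier determination of the tail of the distribution for a system of two or more equations.

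There is a similar divide over $\bC$. Holes, overcrowding and large deviations have been studied in depth for one Gaussian function of one variable \cite{ST, PV, Kr, ZZ}. Shiffman, Zelditch and Zrebiec \cite{SZZ} found the large deviation speed for one random hypersurface in any dimension, and asked for the analogous result for the common zeros of $d$ sections in dimension $d$. These zeros equidistribute, but the variance and deviation estimates of \cite{SZ, DS} are far from the speed obtained below. The difficulty is that the zero set of one function $f$ depends linearly on $\log|f|$, whereas the zero set of a system has no such description.

In this paper we treat systems over both fields. Write $v$ for the $p$-adic valuation and $|x|=p^{-v(x)}$. For $a\in\bN^d$, where $\bN=\{0,1,\ldots\}$, put $\deg a=\sum_i a_i$, $a!=\prod_i a_i!$ and
\[
(x)_a=a!\prod_{i=1}^d\binom{x_i}{a_i}.
\]
Let $P_n$ be the module of polynomials in $\bZ_p[x_1,\ldots,x_d]$ of total degree at most $n$. Choose $F_1,\ldots,F_d$ independently according to Haar measure on $P_n$, and let $N$ be the number of their common zeros in $\bZ_p^d$. The $(x)_a$ with $\deg a\le n$ are a basis of $P_n$, so this is one of the models of \cite{Ev}, and $\bE[N]=(1+p^{-1}+\cdots+p^{-d})^{-1}$. Almost surely $N\le n^d$.

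\begin{Theo}\label{T:padic}
Put
\[
A_d=\frac{d}{(d+1)!},\qquad B_2=\frac13,\qquad B_d=\frac{(d!)^{1/d}}{(d+1)d^{d-1}}\quad(d\ne2).
\]
There is a constant $C=C(p,d)$ such that, for all $n$ and $2\le k\le n^d$,
\[
\frac{B_d\,k^{1+1/d}}{p-1}-Ck\log k\le-\log_p\bP\{N\ge k\}\le\frac{A_d\,k^{1+1/d}}{p-1}+Ck\log k.
\]
\end{Theo}

We have $A_1=B_1$, which recovers the asymptotics in \cite{BGMR, BCFG}, and also $A_2=B_2$. Thus all $n^2$ intersection points of two random plane curves lie in $\bZ_p^2$ with probability $p^{-n^3/(3(p-1))+O(n^2\log n)}$. For $d\ge3$ our two constants differ. We expect $A_d$ to be the right one, and over $\bC$ we can prove this.

\begin{Theo}\label{T:kac}
Let $F_1,\ldots,F_d$ be polynomials of total degree at most $n$ on $\bC^d$ with independent standard complex Gaussian coefficients. Let $N_\rho$ be the number of their common zeros with $\max_i|z_i|<\rho$. For fixed $0<\rho<1$ and $0<\lambda\le1$,
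\[
-\log\bP\{N_\rho\ge\lambda n^d\}=2A_d\log(1/\rho)\,\lambda^{1+1/d}n^{d+1}+O(n^d\log n).
\]
\end{Theo}

Our last result controls arbitrarily small macroscopic deviations in either direction. Let $X$ be a connected compact complex manifold of dimension $d$. Let $L$ be a globally generated holomorphic line bundle on $X$, with a smooth Hermitian metric whose Chern form $\omega$ is positive. Give $V_n=H^0(X,L^n)$ the norm $\|s\|^2=\int_X|s|^2\omega^d$, and let $s_1,\ldots,s_d$ be independent standard complex Gaussian vectors in $V_n$. For the hyperplane bundle on projective space with its usual metric, this is the Kostlan--Shub--Smale system. For $1\le q\le d$, let $Z_q$ be the common zero set of $s_1,\ldots,s_q$ and put
\[
\mu_{n,q}(\psi)=n^{-q}\int_{Z_q}\psi\,\omega^{d-q}.
\]
In particular, $n^d\mu_{n,d}$ is the counting measure of the zeros of the system.

\begin{Theo}\label{T:ld}
There is a constant $c_0>0$ such that, for $1\le q\le d$, every smooth real function $\psi$ with $\|\psi\|_{C^2}\le1$, and every $\varepsilon>0$,
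\[
\limsup_{n\to\infty}\frac1{n^{d+1}}\log\bP\left\{\left|\mu_{n,q}(\psi)-\int_X\psi\,\omega^d\right|\ge\varepsilon\right\}\le-c_0\varepsilon^2.
\]
For every non-empty open set $U$ there is a $c_U>0$ such that, for large $n$,
\[
\bP\{Z_q\cap U=\emptyset\}\le e^{-c_Un^{d+1}}.
\]
If some $q$ sections of $L$ have no common zero in $\overline U$, then this probability is also at least $e^{-C_Un^{d+1}}$ for large $n$.
\end{Theo}

The case $q=1$ corresponds to the results of \cite{SZZ}. The last hypothesis holds for all small balls. When $q=d$ and $X$ is projective space, it holds for every $U$ that is not dense.

Here is a heuristic for the constant $A_d$. One way to force $r^d$ zeros into a polydisc of radius $\rho$ is to make $z_i^r$ the dominant term of $F_i$ there. The coefficient of $z^a$ must then be at most about $\rho^{r-\deg a}$, and
\[
d\sum_a(r-\deg a)^+\sim A_d\,r^{d+1}.
\]
Over $\bZ_p$ the polynomials $(x)_a$ replace the monomials, and $p^{-1/(p-1)}$ replaces $\rho$. The work lies in excluding cheaper strategies, such as making the equations nearly share a curve of solutions.

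Over $\bZ_p$ we do this with a weighted Kac--Rice inequality and a duality among the zeros. Over $\bC$ we add one more random equation and bound a negative moment of the resultant. The order of this moment does not depend on $n$, although the resultant has degree of order $n^d$. Section~\ref{S:prelim} collects the tools, and Sections~\ref{S:padic}--\ref{S:ld} contain the proofs.

\section{Preliminaries}\label{S:prelim}

We start with the $p$-adic tools.

\begin{Lemma}\label{L:minor}
Let $H$ be a $k\times m$ matrix over $\bQ_p$. The index of $\{\xi\in\bZ_p^m:H\xi\in\bZ_p^k\}$ in $\bZ_p^m$ is the largest absolute value of a square minor of $H$, the empty minor being $1$.
\end{Lemma}

\begin{proof}
Both quantities are unchanged on multiplying $H$ on either side by a matrix invertible over $\bZ_p$. We may therefore take $H$ diagonal, and then the claim is clear.
\end{proof}

Write $F=(F_1,\ldots,F_d)$ and $J=\det(\partial F_i/\partial x_j)$. The critical values of $F$ lie in a proper algebraic set, and the constant terms are Haar distributed independently of the other coefficients. Hence almost surely $J\ne0$ at every zero of $F$.

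For a set or tuple $Y$ of $j$ points in $\bZ_p^d$, let $M_n(Y)$ be the largest absolute value of a $j\times j$ minor of $(z^a)_{z\in Y,\,\deg a\le n}$, or $0$ if there is no such minor. The next lemma is a form of the Kac--Rice argument of \cite{Ev, Ca}, with a weight that cancels both the density and the Jacobians.

\begin{Lemma}\label{L:rice}
If $Y$ ranges over the $j$-element sets of zeros of $F$ in $\bZ_p^d$, then
\[
\bE\Big[\sum_Y M_n(Y)^d\prod_{z\in Y}|J(z)|^{-1}\Big]\le\frac1{j!}.
\]
\end{Lemma}

\begin{proof}
Let $\varepsilon\to0$ through powers of $p$. By the inverse function theorem, the part of $\{\max_i|F_i|\le\varepsilon\}$ near a simple zero $z$ shrinks to $z$ and eventually has measure $\varepsilon^d/|J(z)|$. As $M_n$ is continuous, $j!$ times the sum is at most
\[
\liminf_{\varepsilon\to0}\varepsilon^{-dj}\int_{(\bZ_p^d)^j}M_n(y)^d\,\mathbf 1\{|F_i(y_l)|\le\varepsilon\text{ for all }i,l\}\,dy.
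\]
Fix $y$ with $M_n(y)>0$, and condition on all coefficients of $F_i$ except the $j$ that belong to a largest minor. This shows that the indicator has expectation at most $(\varepsilon^j/M_n(y))^d$. Now apply Fatou's lemma.
\end{proof}

We also use the classical Bezoutian. Write
\[
F_i(x)-F_i(y)=\sum_j b_{ij}(x,y)(x_j-y_j)
\]
using divided differences, and put $\mathcal B=\det(b_{ij})$. Then $\mathcal B\in\bZ_p[x,y]$ has degree at most $dn$, and for zeros $z,z'$ of $F$,
\begin{equation}\label{E:bez}
\mathcal B(z,z')=J(z)\,\mathbf 1\{z=z'\},
\end{equation}
because the matrix $(b_{ij}(z,z'))$ annihilates $z-z'$.

Two elementary estimates will be needed. Legendre's formula gives
\begin{equation}\label{E:leg}
v(a!)=\frac{\deg a}{p-1}+O(\log(2+\deg a)).
\end{equation}
Also, since $\binom{r+d}{d}\le(r+d)^d/d!$, if $\bN^d$ is listed by increasing degree then its $l$-th element satisfies
\begin{equation}\label{E:count}
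\deg a\ge(d!\,l)^{1/d}-d.
\end{equation}

We turn to the complex tools. Berndtsson's theorem \cite{Be1, Be2} states that if $\varphi(\tau,z)$ is plurisubharmonic on $\bC\times\bC^m$ and invariant under $z\mapsto e^{i\theta}z$, then
\[
\tau\mapsto-\log\int_{\bC^m}e^{-\varphi(\tau,z)}\,dz
\]
is subharmonic or identically $-\infty$. It gives the following quantitative form of the semicontinuity of singularity exponents \cite{DK}.

\begin{Lemma}\label{L:moment}
Let $Q$ be a homogeneous polynomial on a Hermitian space $V$, and let $W$ be a subspace with basis $w_1,\ldots,w_m$. Suppose that, in this basis, the Newton polytope of $Q|_W$ has a vertex $\alpha$ whose coefficient has modulus at least $1$. After a suitable reordering of the basis, let $\delta_j$ be the distance from $w_j$ to the span of $w_1,\ldots,w_{j-1}$. If $t$ is standard Gaussian in $V$ and $0<c<1/\max_j\alpha_j$, then
\[
\bE[|Q(t)|^{-2c}]\le\prod_{j=1}^m\Gamma(1-c\alpha_j)\,\delta_j^{2c\alpha_j}.
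\]
\end{Lemma}

\begin{proof}
Suppose that $Q_\tau(z)$ is a polynomial in $(\tau,z)$ that is homogeneous in $z$, and that the Gaussian moment $\bE[|Q_\tau|^{-2c}]$ depends only on $|\tau|$. Apply Berndtsson's theorem to $2c\log|Q_\tau(z)|+\|z\|^2$. A radial subharmonic function is smallest at the origin, so
\begin{equation}\label{E:mono}
\bE[|Q_1|^{-2c}]\le\bE[|Q_0|^{-2c}].
\end{equation}
Taking $Q_\tau(w+w')=Q(w+\tau w')$ for $w\in W$ and $w'\in W^\perp$, we reduce to the case $V=W$.

Choose distinct integers $\nu_j$ such that $\alpha$ is the only exponent of $Q$ minimizing the inner product with $\nu$. Order the basis so that $\nu_1<\cdots<\nu_m$, and apply the Gram--Schmidt process. In the resulting orthonormal coordinates $\xi$, the $j$-th old coordinate is $\xi_j/\delta_j$ plus a linear combination of the $\xi_l$ with $l>j$. Hence the term of $Q$ of least weight is $b\prod_j(\xi_j/\delta_j)^{\alpha_j}$, where $|b|\ge1$. Apply (\ref{E:mono}) to $\tau^{-\nu\cdot\alpha}Q(\tau^{\nu_1}\xi_1,\ldots,\tau^{\nu_m}\xi_m)$, and use $\bE[|\xi_j|^{-2s}]=\Gamma(1-s)$.
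\end{proof}

Let $\Res$ be the resultant of $d+1$ polynomials $\sum_{\deg a\le n}c_{i,a}y^a$, $0\le i\le d$, normalized by $\Res(1,y_1^n,\ldots,y_d^n)=1$. It has integer coefficients.

\begin{Lemma}\label{L:vertex}
The Newton polytope of $\Res$ has a vertex $(\alpha_{i,a})$ with $\alpha_{i,a}\le d!$ for all $i,a$. Equality holds whenever $\deg a<n$ and all entries of $a$ are positive.
\end{Lemma}

\begin{proof}
We use a theorem of Kapranov, Sturmfels and Zelevinsky \cite{KSZ}; see also \cite[Chapter 8, Theorem 3.3]{GKZ}. For any coherent lattice triangulation of the simplex $\{a\ge0,\ \deg a\le n\}$, the resultant has an initial form that is a non-zero multiple of
\[
\prod_\sigma\big(\det(c_{i,a})_{0\le i\le d,\ a\text{ a vertex of }\sigma}\big)^{\mathrm{Vol}(\sigma)}.
\]
Here $\sigma$ runs over the $d$-simplices and $\mathrm{Vol}$ is normalized lattice volume.

Cut the simplex by all hyperplanes $a_i+a_{i+1}+\cdots+a_j=l$, $l\in\bZ$, that meet it. This subdivision is coherent, since the sum of the distances to these hyperplanes is a convex function inducing it. In the coordinates $b_i=a_i+\cdots+a_d$, each cell has vertices
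\[
b,\quad b+e_{\pi(1)},\quad\ldots,\quad b+e_{\pi(1)}+\cdots+e_{\pi(d)}
\]
for some $b\in\bZ^d$ and some permutation $\pi$. It has normalized volume $1$. Number its vertices $0,\ldots,d$ in this order.

Give $c_{i,a}$ the weight $-i(b_1+\cdots+b_d)$. By the rearrangement inequality, each determinant has a unique term of least weight, which pairs row $i$ with vertex $i$. The product of these terms gives a vertex of a face, and hence a vertex, of the Newton polytope. A lattice point is vertex $i$ of at most one cell for each $\pi$, and of exactly one if it is interior.
\end{proof}

Finally we recall how resultants are related to zeros. Take $X$ and $L$ as in Theorem~\ref{T:ld}, and put $D=\int_X\omega^d$. For a smooth real function $u$ and $t\in V_n$, write $|t|_u=|t|e^{-nu}$ and
\[
\omega_u=\omega+\frac{i}{\pi}\partial\bar\partial u,\qquad
\cE(u)=\frac1{d+1}\sum_{j=0}^d\int_Xu\,\omega_u^j\wedge\omega^{d-j}.
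\]
Then $\frac{d}{ds}\cE(su)=\int_Xu\,\omega_{su}^d$. For $t=(t_0,\ldots,t_d)\in V_n^{d+1}$ with no common zero, put
\begin{equation}\label{E:Lambda}
\Lambda_u(t)=\sum_{j=0}^d\int_{\{t_{j+1}=\cdots=t_d=0\}}\log|t_j|_u\,(n\omega_u)^j,
\end{equation}
where zero sets carry their multiplicities. If $\omega_u\ge0$, each integral is against a positive measure of mass $Dn^d$.

The number $\Lambda_u(t)$ is the logarithm of the norm of the section $\langle t_0,\ldots,t_d\rangle$ of the Deligne pairing; see \cite{De} and \cite[Section 1]{Zh}. It is symmetric in the $t_i$, and
\begin{equation}\label{E:del}
\Lambda_u(t)=\Lambda_0(t)-(d+1)n^{d+1}\cE(u),\qquad
\Lambda_u(t_0^m,\ldots,t_d^m)=m^{d+1}\Lambda_u(t).
\end{equation}

Fix $x=(x_0,\ldots,x_d)\in V_1^{d+1}$ with no common zero. For large $n$, let $R$ be the resultant, or Chow form, on $V_n^{d+1}$, normalized by $R(x_0^n,\ldots,x_d^n)=1$. It is homogeneous of degree $Dn^d$ in each argument, and vanishes exactly when the arguments have a common zero. By the Poisson product formula, replacing $t_i$ by $t_i'$ multiplies $R$ by the product of $t_i'/t_i$ over the common zeros of the other $d$ arguments. By symmetry, $\Lambda_u$ changes in the same way as $\log|R|$. Therefore
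\begin{equation}\label{E:R}
\log|R(t)|=\Lambda_u(t)-n^{d+1}\Lambda_u(x).
\end{equation}

Put $\phi_m=\frac1{2m}\log\sum_i|x_i|^{2m}$. The metric $|\cdot|_{\phi_m}$ on $L^m$ is the pull-back of the Fubini--Study metric by the map $(x_0^m:\cdots:x_d^m)$, which has degree $Dm^d$. Changing variables in (\ref{E:Lambda}) shows that $\Lambda_{\phi_m}(x_0^m,\ldots,x_d^m)$ is $Dm^d$ times a constant depending only on $d$. Thus
\begin{equation}\label{E:phi}
\omega_{\phi_m}\ge0,\qquad|x_i|_{\phi_m}\le1,\qquad\Lambda_{\phi_m}(x)=O(1/m).
\end{equation}

\section{Proof of Theorem~\ref{T:padic}}\label{S:padic}

Implied constants in this section depend only on $p$ and $d$. Fix a monomial order that refines total degree.

Let $Z$ be a set of $k$ simple zeros of $F$ in $\bZ_p^d$. For $\theta>0$, define
\[
I_\theta=\{g\in\bZ_p[x]:v(g(z))\ge\theta\,v(J(z))\text{ for all }z\in Z\}
\]
and $\ell_\theta(m)=\log_p[P_m:P_m\cap I_\theta]$. The upper bound on the probability rests on the following deterministic inequality.

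\begin{Prop}\label{P:length}
For every such $F$ and $Z$ with $2\le k\le n^d$,
\[
d\,\ell_{1/d}(n)\ge\frac{B_d\,k^{1+1/d}}{p-1}-O(k\log k).
\]
\end{Prop}

\begin{proof}
Suppose first that $d\ne2$. Let $H=(z^a)_{z\in Z,\,\deg a\le dn}$. By (\ref{E:bez}), the diagonal matrix with entries $J(z)$ equals $HKH^{\mathsf T}$ for a matrix $K$ over $\bZ_p$. The Cauchy--Binet formula gives $\prod_Z|J(z)|\le M_{dn}(Z)^2$. Lemma~\ref{L:minor}, applied to $(z^a/J(z))$, now gives
\[
p^{\ell_1(dn)}\ge M_{dn}(Z)\prod_{z\in Z}|J(z)|^{-1}\ge M_{dn}(Z)^{-1}.
\]

We may compute $M_{dn}(Z)$ in the basis $(x)_a$, in which column $a$ is divisible by $a!$. So $\ell_1(dn)$ is at least the smallest sum of $v(a!)$ over $k$ distinct exponents. A minimizing set can be taken downward closed, so that its degrees are at most $k$. By (\ref{E:leg}) and (\ref{E:count}),
\begin{equation}\label{E:l1}
\ell_1(dn)\ge\frac{d\,(d!)^{1/d}}{(d+1)(p-1)}\,k^{1+1/d}-O(k\log k).
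\end{equation}

Let $\beta_\theta(a)$ be the least valuation of the leading coefficient of an element of $I_\theta$ with leading monomial $x^a$. Then $\ell_\theta(m)=\sum_{\deg a\le m}\beta_\theta(a)$. If $g\in I_{1/d}$, then every multiple of $g^d$ lies in $I_1$. Hence $\beta_1(a)\le d\,\beta_{1/d}(\lfloor a/d\rfloor)$, with integer parts taken coordinatewise. The fibers of $a\mapsto\lfloor a/d\rfloor$ have $d^d$ elements, so
\[
\ell_1(dn)\le d^{d+1}\ell_{1/d}(n).
\]
Together with (\ref{E:l1}), this proves the claim for $d\ne2$.

Now let $d=2$. For an integer $t\ge-1$, consider the ideal
\[
S(t)=\{g\in\bZ_p[x]:v(g(z))\ge\tfrac12v(J(z))-t\text{ for all }z\in Z\}.
\]
Let $E(t)$ be the set of $a\in\bN^2$ for which $x^a$ is not a leading monomial of the image of $S(t)$ in $\bF_p[x]$. This set is downward closed. By Nakayama's lemma, its monomials generate the finite $\bZ_p$-module $\bZ_p[x]/S(t)$.

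Filter $P_n/(P_n\cap S(0))$ by powers of $p$. The $t$-th quotient is $P_n/(pP_n+P_n\cap S(t))$, in which the monomials from $E(t)$ of degree at most $n$ are independent. Thus
\begin{equation}\label{E:layers}
\ell_{1/2}(n)\ge\sum_{t\ge0}\#\{a\in E(t):\deg a\le n\}.
\end{equation}

We claim that $\#E(-1)\ge k/2$. The proof splits a matrix into pieces of low rank, as in \cite{CLP}. Write
\[
\mathcal B(x,y)=\sum_{a\in E(-1)}x^af_a(y)+\sum_{a\in E(-1)}g_a(x)y^a+\mathcal B'(x,y),
\]
where $\mathcal B'$ is a sum of products $g(x)h(y)$ with $g,h\in S(-1)$. On $Z\times Z$, the matrix of $\mathcal B-\mathcal B'$ has rank at most $2\,\#E(-1)$. Divide its $(z,z')$ entry by $\sqrt{J(z)}\sqrt{J(z')}$, working in an extension of $\bQ_p$. By (\ref{E:bez}), the result is congruent to the identity modulo the maximal ideal. So the rank is $k$, which proves the claim.

Choose a downward closed set $E\subseteq E(-1)$ with $\lceil k/2\rceil$ elements. For $b\in E$, put
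\[
h(b)=\max\{\deg(a-b):a\in E,\ a\ge b\}\le k.
\]
If $b\le a\in E$ and $0\le t<v((a-b)!)$, then $b\in E(t)$. Otherwise some $g\in S(t)$ would have a reduction with leading monomial $x^b$, and $g\cdot(x)_{a-b}\in S(-1)$ would have a reduction with leading monomial $x^a$. By (\ref{E:leg}) and (\ref{E:layers}),
\begin{equation}\label{E:depth}
\ell_{1/2}(n)\ge\frac1{p-1}\sum_{b\in E,\ \deg b\le n}(h(b)+1)-O(k\log k).
\end{equation}
The sum counts the pairs $(b,i)$ such that $\deg b\le n$ and $b$ lies below an element of $E$ of degree $i$.

Let $m_i$ be the number of elements of $E$ of degree $i$. For $j\le i$, at least $\min(m_i,j+1)$ exponents of degree $j$ lie below these elements. It suffices to check this for $j=i-1$ and iterate. Identify the exponents of degree $i$ with $\{0,\ldots,i\}$. The full set lies above all of $\{0,\ldots,i-1\}$. A subset that omits some $u$ injects into the set below it, by fixing entries less than $u$ and lowering the others by one.

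Moreover $m_i\le\min(i,n)+1$. Otherwise $E$ would contain all $\binom{n+2}2$ exponents of degree at most $n$, contrary to $k\le n^2$. The sum in (\ref{E:depth}) is therefore at least
\[
\sum_i\sum_{j=0}^{\min(i,n)}\min(m_i,j+1)\ge\frac12\sum_im_i\min(i,n)=\frac12\sum_{a\in E}\min(\deg a,n).
\]
By (\ref{E:count}), this is at least
\[
\frac12\sum_{l=1}^{\lceil k/2\rceil}(\sqrt{2l}-2)=\frac{k^{3/2}}6-O(k),
\]
as required.
\end{proof}

Suppose that $N\ge k$, and choose $Z$ as above. Apply Lemma~\ref{L:minor} to the matrix with entries $p^{-\lceil v(J(z))/d\rceil}z^a$, for $z\in Z$ and $\deg a\le n$. The rows of a largest minor form a set $Y\subseteq Z$ with
\[
M_n(Y)^d\prod_{z\in Y}|J(z)|^{-1}\ge p^{d\ell_{1/d}(n)-dk}.
\]
By Lemma~\ref{L:rice}, the sum of the left side over all sets of zeros has expectation at most $e$. Markov's inequality and Proposition~\ref{P:length} give the first inequality of the theorem.

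For the second, put $r=\lceil k^{1/d}\rceil\le n$ and choose $m$ with $r<p^m\le pr$. Write
\[
F_i=r!\binom{x_i}r+\sum_{\deg a\le n}\xi_{i,a}(x)_a,
\]
so that the $\xi_{i,a}$ are independent and Haar distributed in $\bZ_p$. Consider the event that
\[
v(\xi_{i,a})\ge v(r!)-v(a!)+m+\lceil\log_p(1+\deg a)\rceil\quad\text{for all }i,a.
\]
By (\ref{E:leg}), the condition is vacuous unless $\deg a=O(r)$. In that range it prescribes $(r-\deg a)^+/(p-1)+O(\log r)$ digits. The event therefore has probability
\[
p^{-A_dr^{d+1}/(p-1)+O(r^d\log r)}.
\]

Vandermonde's identity shows that $\binom xl$ is Lipschitz on $\bZ_p$ with constant at most $l$. So on our event $F_i/r!=\binom{x_i}r+H_i(x)$, where the supremum norm and the Lipschitz constant of $H_i$ are both at most $p^{-m}$.

For $0\le j<r$, we have $\binom xr=\gamma_ju_j(x)$, where
\[
\gamma_j=\frac{\pm1}{r\binom{r-1}j},\qquad
u_j(x)=(x-j)\prod_{0\le l<r,\ l\ne j}\Big(1+\frac{x-j}{j-l}\Big).
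\]
Here $|\gamma_j|\ge1$. Since $|j-l|>p^{-m}$, the map $u_j$ is an isometry from $j+p^m\bZ_p$ onto $p^m\bZ_p$. For each $(j_1,\ldots,j_d)\in\{0,\ldots,r-1\}^d$, the map
\[
x\mapsto\big(u_{j_i}^{-1}(-H_i(x)/\gamma_{j_i})\big)_{1\le i\le d}
\]
is thus a contraction of $\prod_i(j_i+p^m\bZ_p)$. Its fixed point is a zero of $F$. These $r^d$ boxes are disjoint, so $N\ge k$. Since $r^{d+1}=k^{1+1/d}+O(k)$, the proof is complete. \qed

\section{Proof of Theorem~\ref{T:kac}}\label{S:kac}

Put $r=\lambda^{1/d}n$, so that $\sum_a(r-\deg a)^+=r^{d+1}/(d+1)!+O(n^d)$. Add an independent polynomial
\[
F_0(z)=\sum_{\deg a\le n}\rho^{(r-\deg a)^+}\xi_az^a
\]
with independent standard Gaussian $\xi_a$. Apply Lemmas~\ref{L:moment} and~\ref{L:vertex} with $c=(1-1/n)/d!$. Each Gamma factor is at most $n$. The $\delta_j$ equal $\rho^{-(r-\deg a)^+}$ for the coefficients of $F_0$, and $1$ for the others. Hence
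\begin{equation}\label{E:kacmoment}
\bE[|\Res(F_0,\ldots,F_d)|^{-2c}]\le\rho^{-2r^{d+1}/(d+1)!}e^{O(n^d\log n)}.
\end{equation}

Outside an event of probability $O(n^de^{-n^{2d+2}})$, all the underlying standard Gaussian variables have modulus at most $n^{d+1}$. Work outside that event. Regard the $F_i$ as sections over projective space, with $x$ the homogeneous coordinates. By (\ref{E:phi}), $|F_i|_{\phi_n}\le n^{O(1)}$ everywhere, and $|F_0|_{\phi_n}\le n^{O(1)}\rho^r$ on the polydisc of radius $\rho$. If $N_\rho\ge r^d$, then (\ref{E:Lambda}), (\ref{E:R}) and (\ref{E:phi}) give
\[
|\Res(F_0,\ldots,F_d)|\le\rho^{r^{d+1}}e^{O(n^d\log n)}.
\]
Markov's inequality and (\ref{E:kacmoment}) now give
\[
\bP\{N_\rho\ge r^d\}\le\rho^{2A_dr^{d+1}}e^{O(n^d\log n)},
\]
because $1/d!-1/(d+1)!=A_d$.

For the reverse inequality, round $r$ up to an integer. Require the coefficient of $z_i^r$ in $F_i$ to have modulus at least $1$. Require every other coefficient, say that of $z^a$, to have modulus at most
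\[
\frac12\binom{n+d}d^{-1}\rho^{(r-\deg a)^+}.
\]
This event has probability $\rho^{2A_dr^{d+1}}e^{O(n^d\log n)}$. On the boundary of the polydisc, one of the $d$ distinguished terms has modulus at least $\rho^r$, while the other terms of each $F_i$ total at most $\rho^r/2$. By Rouch\'e's theorem in several variables there are $r^d$ zeros inside, and they are almost surely simple. \qed

\section{Proof of Theorem~\ref{T:ld}}\label{S:ld}

By Bertini's theorem, we can choose $x$ in Section~\ref{S:prelim} so that $\Sigma=\{x_1=\cdots=x_d=0\}$ consists of $D$ simple points. The functions $y_i=x_i/x_0$, $1\le i\le d$, are coordinates near each of them. As $L$ is ample, there are a fixed integer $b$ and sections $f_\sigma\in V_b$, $\sigma\in\Sigma$, such that $f_\sigma/x_0^b$ is $1$ at $\sigma$ and $0$ on the rest of $\Sigma$. Let $W_n\subseteq V_n$ be the span of
\begin{equation}\label{E:basis}
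\begin{aligned}
&f_\sigma x_0^{n-b}y^a&&(\sigma\in\Sigma,\ \deg a\le n-b),\\
&x_0^ny^a&&(n-b<\deg a\le n).
\end{aligned}
\end{equation}
Write $\|t\|_u^2=\int_X|t|_u^2\,\omega^d$.

\begin{Lemma}\label{L:basis}
For large $n$, the sections (\ref{E:basis}) are a basis of $W_n$, and the following hold.
\begin{itemize}
\item[(i)] For fixed smooth $u$, each basis element has norm $\|\cdot\|_u$ at most $e^{O(n)}$, and the coefficients of any $t\in W_n$ have modulus at most $e^{O(n)}\|t\|_u$.
\item[(ii)] The Newton polytope of $R$ restricted to $W_n^{d+1}$ has a vertex whose coefficient is a non-zero integer. Its entries are at most $D\,d!$, and all but $O(n^{d-1})$ of them equal $d!$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The first bound is clear. Write a combination of the sections as
\[
t=\sum_\sigma f_\sigma x_0^{n-b}g'_\sigma(y)+x_0^ng''(y),
\]
according to the two lines of (\ref{E:basis}). Let $T(y)\in\bC^D$ list the values of $t/x_0^n$ in the $D$ charts. Then
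\[
T=Hg'+g''\cdot(1,\ldots,1)^{\mathsf T},
\]
where $H(y)$ is a holomorphic matrix, independent of $n$, with $H(0)=I$. Take a small fixed closed polydisc on which $H$ is invertible. The sub-mean inequality bounds $T$ there by $e^{O(n)}\|t\|_u$. The vector $g'$ is the Taylor polynomial of $H^{-1}T$ of degree $n-b$. Cauchy's estimates bound its coefficients, and then those of $g''$. This also proves linear independence.

(ii) Put $g_\sigma=g'_\sigma+g''$. For each $\sigma$, the map $t\mapsto g_\sigma$ is onto the polynomials of degree at most $n$. Obtain $t^\tau$ from $t$ by multiplying each coefficient with index $a$ by $\tau^{-\deg a}$. In the coordinates $y=\tau y'$ near $\sigma$, we have $t^\tau/x_0^n\to g_\sigma(y')$ locally uniformly as $\tau\to0$. We claim that, for generic $t_0,\ldots,t_d\in W_n$,
\begin{equation}\label{E:degen}
\lim_{\tau\to0}\frac{R(t_0^\tau,\ldots,t_d^\tau)}{R(x_0^n,(x_1/\tau)^n,\ldots,(x_d/\tau)^n)}
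=\prod_{\sigma\in\Sigma}\Res(g_{0,\sigma},\ldots,g_{d,\sigma}).
\end{equation}

Replace the arguments of the denominator by those of the numerator one at a time, in the order $i=0,\ldots,d$. Inductively, the resultant before step $i$ is non-zero for small $\tau$. So the $d$ arguments held fixed at that step have exactly $Dn^d$ common zeros, counted with multiplicity. In the rescaled chart at $\sigma$, these arguments converge to
\[
g_{0,\sigma},\ldots,g_{i-1,\sigma},(y'_{i+1})^n,\ldots,(y'_d)^n.
\]
By genericity, this system has $n^d$ zeros in $\bC^d$, and the limits of the old and new $i$-th arguments vanish at none of them. Isolated zeros persist under perturbation, with their multiplicities, so the $D$ charts account for all $Dn^d$ zeros.

By the Poisson formula, the ratio of resultants at step $i$ converges to the product over $\sigma$ of the corresponding non-zero ratios for $\Res$. Multiplying over $i$ proves (\ref{E:degen}).

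The denominator in (\ref{E:degen}) is a power of $\tau$. Hence the right side is an initial form of $R$ on $W_n^{d+1}$. Take a further initial form, using in every factor the same weights, chosen to select the vertex of Lemma~\ref{L:vertex}. The result is a monomial with a non-zero integer coefficient. Its exponents are $\alpha_{i,a}$ for the first line of (\ref{E:basis}) and $D\alpha_{i,a}$ for the second. The assertion follows.
\end{proof}

Let $G_n(u)$ be the Gram determinant of the basis (\ref{E:basis}) for $\|\cdot\|_u$. The first step in the next proof is the smooth case of the argument for volumes of balls in \cite{BB}.

\begin{Lemma}\label{L:gram}
If $\omega_u\ge0$, then
\[
\log G_n(u)\le\frac{2n^{d+1}}{d!}\left(\frac{\Lambda_0(x)}{d+1}-\cE(u)\right)+o(n^{d+1}).
\]
\end{Lemma}

\begin{proof}
For $0\le s<1$, let $K_{n,s}$ be the sum of $|t|_{su}^2$ over a basis of $W_n$ that is orthonormal for $\|\cdot\|_{su}$. Then
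\[
\frac d{ds}\log G_n(su)=-2n\int_XuK_{n,s}\,\omega^d.
\]
Let $\widetilde K_{n,s}\ge K_{n,s}$ be the same sum for $V_n$. By Riemann--Roch, the difference has integral $\dim V_n-\dim W_n=O(n^{d-1})$. Since $\omega_{su}>0$, the Bergman kernel asymptotics \cite[Theorem 4.1.1]{MM} give
\[
n^{-d}\widetilde K_{n,s}\,\omega^d\to\omega_{su}^d/d!
\]
uniformly on $X$. Dominated convergence in $s$ yields
\begin{equation}\label{E:gram}
\log G_n(u)=\log G_n(0)-\frac{2n^{d+1}}{d!}\cE(u)+o(n^{d+1}).
\end{equation}

Fix $m$. By (\ref{E:phi}), the sections (\ref{E:basis}) are bounded in $\|\cdot\|_{\phi_m}$, uniformly in $n$. Hadamard's inequality gives $\log G_n(\phi_m)\le O(n^d)$. By (\ref{E:del}) and (\ref{E:phi}), we also have $\cE(\phi_m)=\Lambda_0(x)/(d+1)+O(1/m)$. Apply (\ref{E:gram}) to $\phi_m$, and let first $n$ and then $m$ tend to infinity. This proves the lemma for $u=0$, and (\ref{E:gram}) gives the general case.
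\end{proof}

\begin{Prop}\label{P:key}
Put $c=1/(2D\,d!)$. Fix smooth functions $u_0,\ldots,u_d$ with $\omega_{u_i}>0$. Let $t_0,\ldots,t_d\in V_n$ be independent, with $t_i$ standard Gaussian for $\|\cdot\|_{u_i}$. Then
\[
\log\bE[e^{-2c\Lambda_0(t)}]\le-2c\,n^{d+1}\sum_{i=0}^d\cE(u_i)+o(n^{d+1}).
\]
\end{Prop}

\begin{proof}
Apply Lemma~\ref{L:moment} to $R$, the subspace $W_n^{d+1}$, and the vertex from Lemma~\ref{L:basis}(ii). There are $O(n^d)$ Gamma factors, each at most $\sqrt\pi$. Lemma~\ref{L:basis}(i) gives $|\log\delta_j|=O(n)$. For any ordering of the basis, $\prod_j\delta_j^2=\prod_iG_n(u_i)$. Since all but $O(n^{d-1})$ of the exponents equal $d!$,
\[
\log\bE[|R(t)|^{-2c}]\le c\,d!\sum_i\log G_n(u_i)+O(n^d).
\]
Now use Lemma~\ref{L:gram} and (\ref{E:R}). The terms involving $\Lambda_0(x)$ cancel.
\end{proof}

We can now prove the theorem. We may assume that $\varepsilon\le2D$, since the event is otherwise empty. There are constants $\eta_0,C>0$, independent of $\psi$, such that for $0\le\eta\le\eta_0$,
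\[
\omega_{\eta\psi}>0,\qquad\cE(\eta\psi)\ge\eta\int_X\psi\,\omega^d-C\eta^2.
\]
Enlarge $C$ so that $D/C\le\eta_0$, and take $\eta=\varepsilon/(2C)$.

Put $j=d-q$. In Proposition~\ref{P:key}, take $u_j=\eta\psi$ and all other $u_i=0$, and identify $(t_{j+1},\ldots,t_d)$ with $(s_1,\ldots,s_q)$. The probability that some $\|t_i\|_{u_i}$ exceeds $n^{d+1}$ is at most
\[
(d+1)\,2^{\dim V_n}e^{-n^{2d+2}/2},
\]
which is negligible. Outside this event, the Bergman kernel bound gives $\log|t_i|\le nu_i+O(\log n)$ everywhere on $X$. Substituting in (\ref{E:Lambda}), we obtain
\[
\Lambda_0(t)\le n^{d+1}\eta\,\mu_{n,q}(\psi)+O(n^d\log n).
\]
Markov's inequality and Proposition~\ref{P:key} give
\[
\begin{split}
\limsup_{n\to\infty}\frac1{n^{d+1}}\log\bP\Big\{\mu_{n,q}(\psi)\le\int_X\psi\,\omega^d-\varepsilon\Big\}
&\le-2c(\eta\varepsilon-C\eta^2)\\
&=-\frac{c\,\varepsilon^2}{2C}.
\end{split}
\]
Applying this also to $-\psi$ proves the first assertion. The upper bound for the hole probability follows on taking a non-zero $\psi\ge0$ supported in $U$.

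For the lower bound we use a dominant term, as in \cite{ST, SZZ}. Let $g_1,\ldots,g_q\in V_1$ have no common zero in $\overline U$. Scale them so that $|g_i|\le1$ on $X$, and choose $\beta>0$ with $\max_i|g_i|\ge\beta$ on $\overline U$. Suppose that $\|s_i-g_i^n\|\le(\beta/2)^n$ for all $i\le q$. Then $\sup_X|s_i-g_i^n|<\beta^n$ for large $n$, so $Z_q$ misses $U$. These conditions put each $s_i$ in a ball of radius $(\beta/2)^n$, with bounded center, in a space of dimension $O(n^d)$. Their probability is at least $e^{-C_Un^{d+1}}$. \qed

\begin{Rem}
(i) Both bounds of Theorem~\ref{T:padic} also hold, with a larger $C$, for $\bE[\binom Nk]$ in place of $\bP\{N\ge k\}$. Indeed, this moment lies between $\bP\{N\ge k\}$ and $\sum_{j\ge k}2^j\,\bP\{N\ge j\}$.

\noindent
(ii) Let $U\subseteq X$ be open with boundary of measure zero. Approximating its indicator from above and below shows that the number of common zeros of $s_1,\ldots,s_d$ in $U$ is within $\varepsilon n^d$ of $n^d\int_U\omega^d$, except with probability at most $e^{-c(U,\varepsilon)n^{d+1}}$ for large $n$.

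\noindent
(iii) Every positive line bundle has a globally generated power. So Theorem~\ref{T:ld} holds for an arbitrary positive $L$ as $n$ runs through the multiples of a fixed integer.
\end{Rem}

\end{document}
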